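# Gyoja's $W$-graph algebra and the range of validity of the decomposition conjecture

Claude

*Autonomous unpublished manuscript*

## Introduction

The Iwahori–Hecke algebra of a finite Coxeter group $(W,S)$ is a deformation of the group ring of $W$. Kazhdan and Lusztig [KL] recorded its cell representations by labelled graphs, the $W$-graphs, and Gyoja [Gy] proved that every irreducible representation has such a description. His tool was an algebra $\Omega$ whose modules are the $W$-graphs, up to a choice of basis. Hahn [H1] showed that Lusztig's homomorphism to the asymptotic algebra $\mathcal J$ factors through a map $q:\Omega\to\mathcal J$.

Several conjectures predict that a $W$-graph is largely determined by the representation it affords. *Gyoja's conjecture* says that $\ker q$ is the Jacobson radical of $\Omega$ over a splitting field of characteristic zero. Hahn's stronger *decomposition conjecture* asks, over every good ring $k$, for elements $F^\lambda\in\Omega$, $\lambda\in\operatorname{Irr}W$, with the following properties.

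- (Z1) The $F^\lambda$ are orthogonal idempotents with sum $1$.
- (Z2) They commute with the vertex idempotents $E_I$ of 1.2.
- (Z3) $F^\lambda\Omega F^\mu\ne0$ implies $\lambda\preceq\mu$.
- (Z4) $F^\lambda\Omega F^\lambda$ is a quotient of $k^{d_\lambda\times d_\lambda}$, where $d_\lambda$ is the degree of $\lambda$.

In [H1] the order $\preceq$ comes from the two-sided cells; in [H2] any partial order is allowed. Gyoja's conjecture in turn implies two further conjectures [H1, §4.3]: that irreducible $W$-graphs are balanced (Geck–Jacon [GJ, 1.4.14]), and that they are cell modules for one of Geck's cellular bases (Geck–Müller [GM, 4.5]).

The decomposition conjecture was known for $A_1,\dots,A_4$, $B_3$ and $I_2(m)$ [H1, H2] and for their products [H3]. We decide it, and Gyoja's conjecture, for every finite Coxeter group. Parameters are equal throughout.

**Theorem A:**

a. The decomposition conjecture holds for $W$ if and only if every irreducible component of $W$ has type $A_n$ ($n$ arbitrary), $B_n$ ($n\le5$) or $I_2(m)$. It then holds for the order given by the two-sided cells. Otherwise it fails for every partial order.

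b. Gyoja's conjecture holds for $W$ if and only if every component is on this list, except possibly for one component of type $H_3$. Otherwise $\Omega$ has infinitely many finite-dimensional simple modules.

In particular the Geck–Jacon and Geck–Müller conjectures hold for the groups satisfying the condition in b. In general they are false:

**Theorem B:** The irreducible representation of degree $48$ in type $H_4$ is afforded by infinitely many pairwise non-isomorphic $W$-graphs with weights in $\mathbb Q(\sqrt5)$ that are not balanced.

We do not decide these last two conjectures for the remaining Weyl groups.

Everything depends on the subalgebra $\Psi\subseteq\Omega$ generated by the transversal edges, which was introduced in [H3]. On the level of graphs it corresponds to Stembridge's molecules [S]. In type $A$, Chmutov [C] and Nguyen [N] identified the admissible molecules and cells with those of Kazhdan and Lusztig. Their graphs have non-negative integer weights, whereas our modules are arbitrary. That transversal edges do not always connect a cell is known from Garfinkle and Vogan [GV] in type $D_4$, and from work on domino tableaux in type $B$ from rank six on (see [M]). We turn this defect into a deformation of $W$-graphs.

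Section 1 collects known facts. Sections 2 and 3 prove the positive part of Theorem A.a by a highest weight argument. Section 4 constructs the deformation, Sections 5 and 6 treat $H_3$ and $H_4$, and Section 7 completes the proof.

## 1 $W$-graph algebras and Lusztig's homomorphism

**1.1 Convention:** The coefficient ring $k$ is a good ring [GJ, 1.5.9] or a field containing one. The smallest good ring is $\mathbb Z$ in type $A$ and $\mathbb Z[\frac12]$ in type $B$. Put $z=v+v^{-1}$ and $u=z^{-1}$, so that $k((u))=k((v))$. Let $H$ be the $k[z]$-form of the Hecke algebra generated by the $c_s=v-T_s$, and let $\hat H=k((u))\otimes H$.

A *module* is a module for $\Omega=k\Omega(W,S)$, not necessarily finitely generated. Thus it is a $k$-module $V$ with commuting idempotents $e_s$ and operators $x_s=e_sx_s(1-e_s)$ such that
$$c_s=ze_s+x_s$$
defines an action of $H$ on $V[z]$. (Our $x_s$ is the negative of that in [H1].) Then $\hat H$ acts on the Laurent series $V((u))$.

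A $k$-submodule $U\subseteq V$ is a submodule if and only if $U((u))$ is $H$-stable. For $I\subseteq S$ put $V^I=\bigcap_{s\in I}e_sV$. Then $V^I((u))$ is the component of $V((u))$ belonging to the sign character of $W_I$.

**1.2:** Put $E_I=\prod_{s\in I}e_s\prod_{s\notin I}(1-e_s)$. We use the following relations [H1, §4.4].

- (R1) $X_{IJ}=E_Ix_sE_J$ does not depend on $s\in I\setminus J$. It vanishes if an element of $I\setminus J$ commutes with an element of $J\setminus I$.
- (R2) If $m_{st}=3$, then $e_s(1-e_t)x_s$ maps $e_t(1-e_s)V$ isomorphically onto $e_s(1-e_t)V$, with inverse $e_t(1-e_s)x_t$.
- (R3) $E_I[x_s,x_t]E_J=0$ if $s,t\in I\setminus J$. If $m_{st}=2$, then $[x_s,x_t]=0$.

The edge $X_{IJ}$ from $J$ to $I$ is an *inclusion edge* if $J\subset I$, and *transversal* otherwise. In the blocks $E_I[x_s,x_t]E_J$ not covered by (R3), every product $X_{IK}X_{KJ}$ that occurs has a transversal factor.

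**1.3 Definition:** Let $\Psi\subseteq\Omega$ be generated by the $E_I$ and the transversal edges. Put $\pi_s=uc_s=e_s+ux_s$. Then
$$z[\pi_s,\pi_t]=\zeta_{st}+u[x_s,x_t],\qquad \zeta_{st}=\sum_{s\in I\setminus J,\ t\in J\setminus I}(X_{IJ}-X_{JI}),$$
and $\Psi$ is generated by the $e_s$ and $\zeta_{st}$. Let $\Lambda\subseteq\hat H$ be the $k[[u]]$-algebra generated by all $\pi_s$ and $z[\pi_s,\pi_t]$. It preserves $V[[u]]$, and modulo $u$ it acts on $V$ by the same operators as $\Psi$.

**1.4:** We need the following facts from Kazhdan–Lusztig theory, with signs normalised so that the weights are non-negative. See [L] and [GJ, Ch. 2]; positivity is known for all $W$ [EW].

(K1) If $k$ is a field, or if all components have type $A$, $B$ or $I_2$, then $\mathcal J=\prod_\lambda\mathcal J_\lambda$ with $\mathcal J_\lambda=\operatorname{End}_k(L_\lambda)$ and $L_\lambda=k^{d_\lambda}$. Through $q$, the regular module $\mathcal J$ with basis $(t_w)$ is the direct sum of the left cell graphs $[\Gamma]=\mathcal Jt_d$, where $d\in\Gamma$ is the Duflo involution [H1, Satz 4.3.2]. Its weights lie in $\mathbb N$ and are symmetric on transversal edges. So for $k\subseteq\mathbb R$ each $L_\lambda$ has an inner product for which $E_I^*=E_I$ and $X_{IJ}^*=X_{JI}$ on transversal edges. In particular it is semisimple over $\Psi$.

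The Kazhdan–Lusztig basis element of $w$ is mapped to $z^{a(w)}t_w$, plus lower powers of $z$, plus terms of larger $a$-value. Hence $q$ is surjective and $\hat H\cong\mathcal J((u))$.

(K2) Let $\Gamma'$ be a left cell of a parabolic subgroup with Hecke algebra $H'$, and let $\Gamma\supseteq\Gamma'$ be the left cell of $W$ containing it. The two cells have the same Duflo involution. The natural map $H\otimes_{H'}[\Gamma'][z]\to[\Gamma][z]$ is onto, and its kernel is filtered by left cells from strictly lower two-sided cells [BV, G1].

(K3) Let $K\subseteq S$, and call the first factor of $w$ in the coset decomposition for $W_K\backslash W$ its *$W_K$-part*. The restriction of $\mathcal J$ to $W_K$ has a filtration, spanned by vertices, whose quotients are left cell graphs of $W_K$. The $t_w$ whose $W_K$-part lies in a given downward closed union of two-sided cells span a submodule of this restriction [BV, G1].

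**1.5 Definition:** A module is *standard* if $\Omega$ acts on it through $q$. Let $P_\lambda\in\hat H$ be the central idempotent belonging to $\mathcal J_\lambda$. We say that $\lambda$ *occurs* in $V$ if $P_\lambda V((u))\neq0$. We write $\mu\prec\lambda$ if the two-sided cell of $\mu$ is strictly below that of $\lambda$, and $\mu\preceq\lambda$ if $\mu\prec\lambda$ or $\mu=\lambda$. The sign character is the smallest element.

**1.6 Lemma:** Let $k$ be a field, possibly a residue field of a good ring. Let $N_\mu$ ($\mu\in\operatorname{Irr}W$) be modules affording the irreducible representations. Suppose that $N_\lambda$ is absolutely simple over $\Psi$ and is not a $\Psi$-composition factor of any other $N_\mu$.

Then $P_\lambda\in\Lambda$. On any module $V$ it induces a projection onto a $\Psi$-submodule that is a direct sum of copies of $N_\lambda$. This submodule is non-zero if $\lambda$ occurs in $V$.

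*Proof.* The algebra $\Lambda$ acts faithfully on $\bigoplus N_\mu[[u]]$, so it is finite over $k[[u]]$ and idempotents lift. A primitive idempotent belonging to $N_\lambda$ has rank one on $N_\lambda[[u]]$ and kills the other $N_\mu[[u]]$. By Nakayama's lemma $\Lambda$ maps onto $\operatorname{End}(N_\lambda[[u]])$. So this algebra is a direct factor of $\Lambda$, and all assertions follow. ∎

## 2 Rigid characters

**2.1 Definition:** We call $\lambda$ *rigid* if every module $V$ in which no $\mu\prec\lambda$ occurs has a standard submodule $U$ with $P_\lambda V((u))\subseteq U((u))$. Replacing $U$ by its $\mathcal J_\lambda$-part, we may assume equality.

**2.2 Lemma:** Suppose that all characters of $W$ are rigid.

a. For every module $V$ and order ideal $\mathcal I\subseteq\operatorname{Irr}W$ there is a unique submodule $V_{\mathcal I}$ with $V_{\mathcal I}((u))=\sum_{\lambda\in\mathcal I}P_\lambda V((u))$. If $\lambda$ is maximal in $\mathcal I$, then $V_{\mathcal I}/V_{\mathcal I\setminus\lambda}$ is a $\mathcal J_\lambda$-module.

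b. The ideal $\ker q$ is nilpotent, and (Z1)–(Z4) hold.

*Proof.* a. Choose a minimal $\lambda\in\mathcal I$ that occurs, take $U$ as in 2.1, and continue with $V/U$.

b. Filter the regular module $\Omega$ along a linear extension of $\preceq$. The ideal $\ker q$ kills every layer, so it is nilpotent. Hence the block decomposition of $q(E_I)$ lifts to orthogonal idempotents $F_I^\lambda$ with sum $E_I$. The elements $F^\lambda=\sum_IF_I^\lambda$ satisfy (Z1) and (Z2).

Each $F^\lambda$ is the identity on a layer of type $\lambda$ and zero on the other layers. For $\mathcal I=\{\lambda\mid\lambda\preceq\mu\}$ it follows that $F^\mu$ kills $\Omega/\Omega_{\mathcal I}$. So $\Omega F^\mu\subseteq\Omega_{\mathcal I}$, which gives (Z3).

Finally, $F^\lambda\Omega$ maps isomorphically onto the layer of type $\lambda$. An element of $F^\lambda\Omega F^\lambda\cap\ker q$ therefore kills $F^\lambda$ and is zero. Thus $F^\lambda\Omega F^\lambda\cong\mathcal J_\lambda$. ∎

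**2.3 Lemma (Constant intertwiners):** Let $N$ be a module that is free of finite rank over $k$. Let $G\subseteq N$ generate $N[z]$ over $H$ and generate $N$ over $\Psi$. Then every $\hat H$-linear map $f:N((u))\to V((u))$ with $f(G)\subseteq V$ is induced by a module homomorphism $N\to V$.

*Proof.* The first hypothesis gives $f(N[z])\subseteq V[z]$, so $f=f_0+zf_1+\dots+z^df_d$. The map $u^df:N[[u]]\to V[[u]]$ is $\Lambda$-linear, so its reduction $f_d$ is $\Psi$-linear. If $d>0$, then $f_d$ kills $G$ and hence vanishes. So $f=f_0$, and $f_0$ commutes with each $ze_s+x_s$. ∎

**2.4 Lemma (Truncated induction):** Suppose $q(\Psi)=\mathcal J$. Let $K,I\subseteq S$ be disjoint and commute elementwise, and let $\mu\in\operatorname{Irr}W_K$ be rigid. Let $\lambda$ be a constituent of the character induced from the character $\mu\otimes\operatorname{sgn}$ of $W_K\times W_I$, and suppose that $\lambda$ has the same $a$-value as $\mu\otimes\operatorname{sgn}$. Then $\lambda$ is rigid.

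*Proof.* Let $w_0^I$ be the longest element of $W_I$. Choose a left cell $\Gamma''$ of $W_K$ in which $\mu$ occurs. Put $\Gamma'=\Gamma''w_0^I$ and let $\Gamma\supseteq\Gamma'$ be as in (K2). Then $\lambda$ occurs in $[\Gamma]$.

Let $V$ be as in 2.1. The space $V^I$ is a module for $W_K$, and no $\mu'\prec\mu$ occurs in it. Otherwise the Kazhdan–Lusztig basis element of some $yw_0^I$, with $y$ in the cell of $\mu'$, would act non-trivially on $V((u))$, although $yw_0^I$ lies strictly below $\Gamma$. So $P_\mu V^I((u))=U_0((u))$ for a standard $W_K$-submodule $U_0\subseteq V^I$.

Now $U_0$ is a sum of images of homomorphisms $[\Gamma'']\to U_0$. Each of them induces a map $H\otimes_{H'}[\Gamma'][z]\to V[z]$, which factors through $[\Gamma][z]$ by (K2). The subspace $[\Gamma']$ contains $t_d$, so it generates $[\Gamma]$ over $q(\Psi)=\mathcal J$. By 2.3 we obtain module homomorphisms $[\Gamma]\to V$.

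Their images span a standard submodule $U\supseteq U_0$. As $\lambda$ contains $\mu\otimes\operatorname{sgn}$, we have $P_\lambda V((u))\subseteq\hat HU_0((u))\subseteq U((u))$. ∎

**2.5 Lemma (Products):** Let $W=W_1\times W_2$, and suppose that all characters of $W_1$ are rigid.

a. Every simple module has the form $L_{\lambda_1}\otimes U'$ with a simple module $U'$ for $W_2$.

b. If all characters of $W_2$ are rigid, so are those of $W$.

*Proof.* The filtration 2.2.a for $W_1$ is $H$-stable, so it consists of submodules for $W$. Suppose that only the character $\lambda_1$ of $W_1$ occurs in a module $U$. The matrix units of $\mathcal J_{\lambda_1}$ then act on $U((u))$ as elements of $\hat H_1$. They commute with $c_t$ for $t\in S_2$, hence with $e_t$ and $x_t$. So $U=L_{\lambda_1}\otimes U'$, which proves a.

For b., let $\lambda=\lambda_1\otimes\lambda_2$ and let $V$ be as in 2.1. Apply the above to $U=V_{\preceq\lambda_1}\cap V_{\preceq\lambda_2}$, which satisfies $U((u))=P_\lambda V((u))$. ∎

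## 3 The decomposition conjecture for $A_n$, $I_2(m)$ and $B_n$, $n\le5$

**3.1 Convention:** Characters of $S_n=\langle s_1,\dots,s_{n-1}\rangle$ are labelled by partitions. Those of $B_n=\langle s_0,\dots,s_{n-1}\rangle$ are labelled by bipartitions $(\lambda^1,\lambda^2)$, the trivial one being $((n),\emptyset)$. The box in row $i$ and column $j$ has *position* $p=j-i+1$ in the first component and $p=j-i$ in the second. A partition is treated as a single component.

We use the seminormal form [GP, §10.1]. The module $L_\lambda((u))$ has a basis indexed by standard tableaux $\mathfrak t$, and $T_i$ preserves the span of $\mathfrak t$ and $s_i\mathfrak t$ (the latter is omitted if it is not standard). The off-diagonal entries are units. The diagonal entry at $\mathfrak t$ is
$$\frac{v-v^{-1}}{1-\xi_i/\xi_{i+1}},\qquad \xi_i=\pm v^{2p_i-1},$$
where $p_i$ is the position of $i$ and the sign records its component. Modulo $u$, the diagonal entry of $\pi_i$ is therefore
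$$d_i(\mathfrak t)=1,\ \tfrac12,\ 0\qquad\text{for}\qquad p_i>p_{i+1},\ \ p_i=p_{i+1},\ \ p_i<p_{i+1}.$$

**3.2 Lemma:** $q(\Psi)=\mathcal J$ in types $I_2(m)$, $A_n$, and $B_n$ with $n\le5$.

*Proof.* In rank at most two the cell graphs have no inclusion edges, so $q(\Psi)=q(\Omega)$.

Now consider $S_n$ or $B_n$ with $n\ge3$, and use induction. It suffices to prove surjectivity modulo each prime. So we work over an algebraically closed field, of odd characteristic in type $B$, and show that the $L_\lambda$ are simple and pairwise non-isomorphic over $\Psi$.

*Step 1.* By 1.6 for the smaller groups, the projections onto the seminormal lines are induced by elements of $\Lambda$. So $N=L_\lambda$ is a direct sum of lines $N_{\mathfrak t}$. Over the algebra $\Psi$ of the preceding group, $N$ is the sum of the distinct simple modules $L_{\lambda-b}$, where $b$ runs over the removable boxes. For $n\ge3$ these constituents determine $\lambda$, so it remains to prove simplicity.

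A $\Psi$-submodule $M$ is the sum of those $N_{\mathfrak t}$ whose last box lies in some set $\mathcal B$ of removable boxes. Call two removable boxes *linked* if every such $\mathcal B$ contains both or neither.

*Step 2.* Two removable boxes of equal position are linked, because the idempotent $e_{n-1}$ cannot have the eigenvalue $\frac12$.

Next let $b,b'$ be removable with $p(b)<p(b')$. They are linked if $\lambda-b-b'$ has a removable box $b''$ satisfying one of these conditions:

- $b''$ lies directly above $b$;
- $b''$ lies directly to the left of $b'$;
- $b''$ is removable in $\lambda$, and $p(b)<p(b'')<p(b')$.

To see this, fix a tableau of shape $\lambda-b-b'-b''$ and consider the part of $M$ spanned by its extensions. It is stable under $e_{n-2}$, $e_{n-1}$ and $\zeta_{n-2,n-1}$. By (R2) the two idempotents have equal rank on it, and these ranks are $\sum d_{n-2}(\mathfrak t)$ and $\sum d_{n-1}(\mathfrak t)$. In each of the three cases, the sum of $d_{n-2}-d_{n-1}$ is $1$ over the extensions ending in $b'$, is $-1$ over those ending in $b$, and is $0$ over those ending in $b''$. So $b$ and $b'$ are linked.

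*Step 3.* Two neighbouring corners of one component satisfy one of the first two conditions. This settles type $A$.

Suppose that both components of a bipartition are non-empty and that no corner of one is linked to a corner of the other. Then the positions of all corners are distinct, and no corner lies between two corners from different components. There are two possibilities.

- Both components are rectangles. By the first two conditions, the corner of lower position belongs to a single row, and that of higher position to a single column. These positions are $\ge0$ and $\le1$ respectively, which forces $n=2$.
- One component is a rectangle whose corner lies between the two corners of the other. By the first two conditions the rectangle is a single box, and the other component has the form $((c+1)^r,c)$. For $n\le5$ this is $(2,1)$, and then two corners have equal position.

Both are impossible. ∎

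**3.3 Theorem:** In types $A_n$ and $I_2(m)$ all characters are rigid.

*Proof.* Every character occurs in the left cell of some $w_0^I$. Apply 2.4 with $K=\emptyset$. ∎

**3.4:** Let $\nu$ be a partition, and let $W_I\le S_n$ have the column lengths of $\nu$ as its block sizes, in any order. Then $L_\nu$ is the left cell module of $w_0^I$. By (K2), the line $L_\nu^I$ generates $L_\nu[z]$ over $H$.

**3.5 Theorem:** In type $B_n$ with $n\le5$ all characters are rigid.

*Proof.* We may take $k=\mathbb Z[\frac12]$ and $n\ge3$, and we use induction. The symbol of $\lambda$ consists of the sets $X^1=\{\lambda^1_i-i+1\}$ and $X^2=\{\lambda^2_i-i\}$, where $i\geq1$. The order of two-sided cells is the dominance order on symbols [G2, GI]. Truncated induction of $\mu\otimes\operatorname{sgn}$ from $B_{n-r}\times S_r$ raises the $r$ largest entries of the symbol by one, in all possible ways [GP, §6.5].

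*Step 1: Reduction to a short list.* Suppose that for some $p\in X^1\cup X^2$ neither set contains both $p$ and $p-1$. Lowering all entries $\ge p$ gives a symbol, so $\lambda$ is rigid by 2.4.

Otherwise, for every $p\le P=\max(X^1\cup X^2)$, one of the two sets contains both $p$ and $p-1$.

- If $P=0$, then $\lambda$ is the sign character.
- If $P=1$, then either $\lambda^1=(1^a)$ with $a\ge2$ and $2-a,\,1-a,\,-a\in X^2$, or $\lambda^2\supseteq(2,2)$. In the second case the condition at $p=0$ forces $\lambda^1=\emptyset$.
- If $P\ge2$, then $\lambda^1\supseteq(2,2)$, and the condition at $p=1$ forces $n\ge6$.

This leaves
$$(\emptyset,1^n),\quad(1^n,\emptyset),\quad(1^4,1),\quad(1^2,1^3)\qquad\text{and}\qquad(\emptyset,2^2),\quad(\emptyset,2^21).$$

*Step 2: Isolating one vertex.* Let $\lambda$ be on this list and let $V$ be as in 2.1. Write $V'$ for the restriction of $V$ to $B_{n-1}$. We find $I\subseteq S$ and $\mu\in\operatorname{Irr}B_{n-1}$ such that $L_\lambda^I$ has rank one and
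$$U_0=V^I\cap V'_{\preceq\mu}\quad\text{satisfies}\quad U_0((u))=P_\lambda V^I((u)).$$

For $\lambda=(1^a,1^b)$ take $I=\{s_1,\dots,s_{n-1}\}$. The sign character of $W_I$ occurs exactly in the characters $\lambda'=(1^{a'},1^{b'})$, once in each. All seminormal coordinates of the sign vector are units. Put $\sigma(\lambda')=a'-b'-1$. The cell of $\lambda'$ depends only on $|\sigma|$ and descends strictly as $|\sigma|$ grows.

On our list $|\sigma(\lambda)|\ge2$. Let $\mu$ be the $B_{n-1}$-constituent of $\lambda$ with $|\sigma(\mu)|=|\sigma(\lambda)|-1$. Any other constituent is $\prec\mu$. If $\lambda'\ne\lambda$ occurs in $V$, then $|\sigma(\lambda')|\le|\sigma(\lambda)|$. So $\lambda'$ has a constituent $\mu'\ne\mu$ with $|\sigma(\mu')|\le|\sigma(\mu)|$, and it contributes nothing to $U_0((u))$.

For $\lambda=(\emptyset,2^21^{n-4})$ take $I=S\setminus\{s_{n-2}\}$ and $\mu=(\emptyset,21^{n-3})$. By Pieri's rule the sign character of $W_I$ occurs once in each of the following characters, and in no others:

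- in $(\emptyset,1^n)$, $(\emptyset,21^{n-2})$ and $(1,1^{n-1})$, which are $\prec\lambda$;
- in $\lambda$, where it lies in the constituent $\mu$;
- in $(1,21^{n-3})$ and $(1^2,1^{n-2})$, where it has a unit coordinate in the constituent $(1,1^{n-2})\not\preceq\mu$.

This proves the claim in both cases.

*Step 3: A generator $m_0$ of $N^I$ generates $N[z]$, where $N=L_\lambda$.* If $\lambda^1=\emptyset$, restrict to $S_n$ and use 3.3 and 3.4.

Let $\lambda=(1^a,1^b)$. By 3.3 the restriction of $N$ to $S_n$ has a filtration $km_0=N_0\subset\dots\subset N_{\min(a,b)}=N$ with $N_j/N_{j-1}\cong L_{(2^j1^{n-2j})}$. Each $N_j$ is $e_0$-stable by (K3), since $N$ is a direct summand of $\mathcal J$. So for $j<\min(a,b)$ the element $c_0$ induces the constant map $x_0:N_j\to N/N_j$. This is a module homomorphism for $\langle s_2,\dots,s_{n-1}\rangle\cong S_{n-1}$.

The only character of that group common to source and target is $\nu=(2^j1^{n-1-2j})$. It occurs once in each, at the top of the source and at the bottom of the target. So $x_0$ is given by a scalar $\kappa\in k$ on $L_\nu$. If a prime divided $\kappa$, then $N_j$ would be a proper submodule of $N$ modulo that prime, which is impossible because $q$ is onto. Hence $\kappa$ is a unit.

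The image $L_\nu$ contains the line $(N_{j+1}/N_j)^{I'}$ for $I'=I\setminus\{s_{j+1}\}$. This line generates $(N_{j+1}/N_j)[z]$ by 3.4. Induction on $j$ proves Step 3.

*Step 4.* For each $m\in U_0$ there is an $\hat H$-linear map $N((u))\to V((u))$ with $m_0\mapsto m$. By Step 3, 3.2 and 2.3 it is a module homomorphism $N\to V$. The images span a standard submodule $U\supseteq U_0$, and $U((u))\supseteq\hat HU_0((u))=P_\lambda V((u))$. ∎

## 4 Twisting $W$-graphs

**4.1 Convention:** From now on $k$ is a field. If $V=M\oplus M'$ as a $\Psi$-module, the $M\to M$ block of an operator is called its *compression* to $M$.

In graphs, $[I]$ denotes a vertex with label $I$. The symbol $[I]-[J]$ denotes a pair of opposite transversal edges of weight $1$. An edge from $[J]$ to $[I]$ contributes to $x_s$ for every $s\in I\setminus J$.

**4.2 Lemma and Definition:** Let $V$ be a module. Let $h\in\operatorname{End}_k(V)$ satisfy $h^2=0$, $he_sV\subseteq e_sV$ and
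$$[e_s,h]=hx_sh,\qquad[\zeta_{st},h]=h[x_s,x_t]h\tag{T}$$
for all $s,t\in S$. Then the operators $e_s'=e_s+[x_s,h]$ and $x_s$ define a module $V^h$, and $1+zh:V^h[z]\to V[z]$ is an isomorphism of $H$-modules.

The hypotheses hold in particular if $h$ commutes with $\Psi$, $h^2=0$ and $hx_sh=0$ for all $s$.

*Proof.* If $[A_0,h]=hA_1h$, then $hA_0h=0$, and so
$$(1-zh)(A_0+uA_1)(1+zh)=A_0+[A_1,h]+uA_1.$$
Applied to $\pi_s$, this shows that $c_s'=(1-zh)c_s(1+zh)$ equals $ze_s'+x_s$. Applied to $z[\pi_s,\pi_t]$, it shows that $z[uc_s',uc_t']$ has no pole at $u=0$. Thus $[e_s',e_t']=0$.

The operator $c_s'$ maps $V[z]$ into $e_sV[z]$ and equals $z$ on that subspace. So $e_s'$ is a projection onto $e_sV$, whence $e_s'x_s=x_s$ and $x_se_s'=0$.

For the last assertion, note that $h[x_s,x_t]h=0$ by the remark on transversal factors in 1.2. ∎

**4.3 Corollary:** Let $N_1,\dots,N_r$ ($r\ge2$) be modules affording distinct absolutely irreducible representations. Suppose that they have a common non-zero $\Psi$-summand $M$, and let $x_s^{(i)}$ be the compression of $x_s$ to $M\subseteq N_i$. Suppose that there are $\kappa_i\in k^\times$ with
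$$\sum_i\kappa_i=0\qquad\text{and}\qquad\sum_i\kappa_ix_s^{(i)}=0\quad\text{for all }s.$$
Then $\Omega$ has infinitely many simple modules of dimension $\sum\dim N_i$.

*Proof.* Let $V=\bigoplus N_i$. Let $h$ vanish on the complements of $M$ and send $(m_1,\dots,m_r)\in M^r$ to $(m,\dots,m)$, where $m=\sum\kappa_im_i$. Then 4.2 applies to $\alpha h$ for every $\alpha\in k^\times$.

If $U$ is a submodule of $V^{\alpha h}$, then $(1+\alpha zh)U[z]$ is a saturated $H$-submodule of $V[z]$. So it is the sum of some of the $N_i[z]$. Setting $z=0$ shows that $U$ is the sum of the same $N_i$, and then $hU\subseteq U$. All blocks of $h$ are non-zero, so $U=0$ or $U=V$.

If $g:V^{\alpha h}\to V^{\beta h}$ is an isomorphism, then $(1+\beta zh)g(1-\alpha zh)$ is an automorphism of the $H$-module $V[z]$. It is therefore a constant scalar on each $N_i$, and equals $g$. So $\beta hg=\alpha gh$, and the diagonal blocks give $\alpha=\beta$. ∎

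**4.4 Theorem:** In types $F_4$, $D_4$ and $B_6$ there are infinitely many simple modules of dimension $5$, $10$ and $35$, respectively.

*Proof.* In each case we apply 4.3 with $r=2$, $N_2=M$ and $\kappa=(1,-1)$. A module $N$ affords an absolutely irreducible representation if $N((u))$ is generated by a one-dimensional space $N^I$.

*Type $F_4$, with $m_{23}=4$.* Let $N_1$ be the graph $[2]-[13]-[124]$ together with a vertex $[12]$, an edge $[2]\to[12]$ of weight $1$, and an edge $[12]\to[124]$ of weight $-1$. The Hecke relations are checked directly. The only one that involves the two inclusion weights non-trivially is $c_4c_1[2]=0=c_1c_4[2]$.

The vertex $[124]$ generates $N_1[z]$. The vertex $[12]$ spans a $\Psi$-summand $M$, and it is also a $W$-graph on its own. All compressions to $M$ vanish.

*Type $D_4$, with central node $0$.* Let $i,j$ denote distinct elements of $\{1,2,3\}$. Let $N_1$ have the transversal edges
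$$[0]-[123],\qquad[0i]-[ij],$$
and inclusion edges $[0]\to[0i]$ of weight $1$ and $[ij]\to[123]$ of weight $2$. Again the relations are checked directly. The inclusion weights are tied together by
$$(c_0c_3c_0-c_0)[12]=2[03]=(c_3c_0c_3-c_3)[12]$$
and its images under permutations of $1,2,3$.

The vertex $[123]$ generates $N_1[z]$. The pair $[0]-[123]$ spans a $\Psi$-summand $M$. It is also a $W$-graph on its own, inflated from $S_3$, and the compressions agree.

*Type $B_6$.* Work over $\mathbb Q$. Let $N_1=L_{(2^21,1)}$ and $N_2=L_{(2^3,\emptyset)}$, with the inner products of (K1). As in Step 1 of 3.2, both are sums of lines indexed by tableaux. These lines are orthogonal, because their projections are products of central idempotents of $*$-algebras.

Let $M\subseteq N_1$ be spanned by the tableaux with $6$ in the second component. By 3.5, the compression to $M$ of the operators of $B_5$ is $L_{(2^21,\emptyset)}$. This is also the restriction of $N_2$. After rescaling one form, we identify $M$ isometrically with $N_2$.

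The box of $6$ has position $0$ in both modules, and the box of $5$ has position $\pm1$. So the diagonal entries of $e_5$ on $M$ and on $N_2$ agree and lie in $\{0,1\}$. Since $e_5$ is an orthogonal projection, it preserves these lines.

By (R2), $A=e_4(1-e_5)x_4$ is an isometry of $e_5(1-e_4)N_1$ onto $e_4(1-e_5)N_1$. Its compression to $M$ is the corresponding map of $N_2$, which is already an isometry. Hence $A$ and $A^{-1}$ preserve $M$. So $M$ is a $\Psi$-summand isomorphic to $N_2$.

The labels of $N_2$ are $24,134,135,235,1245$. The only possible inclusion edge is $[24]\to[1245]$, and it is part of $x_1$. So all compressions agree. ∎

## 5 Type $H_3$

**5.1:** Let $m_{12}=5$ and $m_{23}=3$. The ten irreducible representations are afforded by the following graphs (compare [GP, §11.2]). Here $\tau=\frac12(1\pm\sqrt5)$ is the weight of the marked edges, and $\epsilon=\pm1$.

| $a$-value | Graph |
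|---|---|
| 0 | $[\emptyset]$ |
| 1 | $[1]\overset{\tau}{-}[2]-[3]$ |
| 2 | $[3]-[2]-[1]-[2]-[13]$ |
| 3 | $N^\epsilon$: $[1]-[2]-[13]-[23]$, with edges $[1]\to[13]$ and $[2]\to[23]$ of weight $\epsilon$ |
| 5 | $[12]-[13]-[23]-[13]-[2]$ |
| 6 | $[12]-[13]\overset{\tau}{-}[23]$ |
| 15 | $[123]$ |

All are absolutely simple over $\Psi$. The only isomorphism among them over $\Psi$ is between $N^+$ and $N^-$. We call this common $\Psi$-module $Q$.

**5.2 Theorem:**

a. Gyoja's conjecture holds in type $H_3$.

b. The decomposition conjecture fails for every group with a component of type $H_3$.

c. In type $H_3\times H_3$ there are infinitely many simple modules of dimension $64$.

*Proof.* a. We show that every module $V\ne0$ contains one of the ten graphs. Then there are only ten simple modules, and these must be the $L_\lambda$. Choose a character that occurs in $V$ and has the largest possible $a$-value, and let $N$ be its graph.

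Let $a\in\{0,1,6,15\}$. All labels of $N$ have the same size $r$, and $E_IV\subseteq V^I=0$ for $|I|>r$. By 1.6, $V$ has a $\Psi$-submodule isomorphic to $N$. No inclusion edge can leave it, so it is a submodule.

Let $a=2$ or $a=5$, and take $I=\{1,3\}$ or $I=\{1,2\}$ respectively. No earlier row has a label containing $I$, so $V^I((u))$ lies in the isotypic component of $N$. The vertex $[I]$ generates $N[z]$ over $H$ and $N$ over $\Psi$. Apply 2.3.

Let $a=3$. The element $\theta=c_3c_2c_1-c_1-z$ acts on the vertex $[23]$ of $N^\epsilon$ by $\epsilon$. So $\theta$ preserves $V^{\{2,3\}}((u))$ and has square $1$ there. For $m\in V^{\{2,3\}}$ we have $c_2c_1m=x_2x_1m$, because $V^S=0$. Hence $\theta=\theta_0+z\theta_1$ on $V^{\{2,3\}}$, where
$$\theta_0^2=1,\qquad\theta_0\theta_1=-\theta_1\theta_0,\qquad\theta_1^2=0.$$
So $\ker\theta_1$ is non-zero and contains an eigenvector $m$ of $\theta_0$, with eigenvalue $\epsilon$, say. There is an $\hat H$-linear map $N^\epsilon((u))\to V((u))$ with $[23]\mapsto m$, and 2.3 applies.

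b. On $V=N^+\oplus N^-$ let $h$ map $N^\epsilon$ to $N^{-\epsilon}$ by the identity of $Q$, and let it kill $N^{-\epsilon}$. By 4.2, $V^h$ is a module with submodule $N^{-\epsilon}$ and quotient $N^\epsilon$. As in the proof of 4.3, it has no other proper non-zero submodule. So there are non-split extensions in both directions. They remain so for a larger group, if the other components act trivially.

Assume (Z1)–(Z4) for some partial order. By (Z3) each simple module is supported on a single $F^\lambda$, and by (Z4) each $F^\lambda$ supports at most one simple module. So $N^+$ and $N^-$ belong to distinct characters $\lambda^+,\lambda^-$. The two extensions give $\lambda^+\preceq\lambda^-\preceq\lambda^+$, a contradiction.

c. Apply 4.3 to the four modules $N^\epsilon\otimes N^{\epsilon'}$, with $M=Q\otimes Q$ and $\kappa=\epsilon\epsilon'$. Each $x_s$ is an affine function of $\epsilon$ alone or of $\epsilon'$ alone, so the hypotheses hold. ∎

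## 6 Unbalanced $W$-graphs in type $H_4$

**6.1:** Let $k=\mathbb Q(\sqrt5)$, and let $W'=\langle s_1,s_2,s_3\rangle$ be of type $H_3$, with transversal algebra $\Psi'$. We use two known facts.

First, $W$ has a left cell $\Gamma$ with $326$ elements whose representation contains each of the two characters of degree $8$ once and the character of degree $48$ twice [A].

Second, a character of degree $8$ restricts to $W'$ as the sum of the two characters of degree $4$. Indeed, the rotation subgroup of $W$ modulo its centre is $\mathfrak A_5\times\mathfrak A_5$, and the rotations of $W'$ form a diagonal subgroup. One induces the character of degree $4$ of one factor.

Let $L_8$ and $L_{48}$ be the corresponding simple standard modules.

**6.2 Proof of Theorem B:**

*Step 1: The $\Psi$-module $L_8$.* By 5.2.a and semisimplicity, $L_8\cong Q\oplus Q$ over $\Psi'$. The idempotent $e_4$ commutes with $e_1,e_2,e_3$ and $\zeta_{12}$, which generate $\operatorname{End}Q$. It has the same rank as $e_3$, so it projects onto one copy of $Q$.

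By (R1) and (R2) the remaining transversal edges join $[13]$ to $[14]$ and $[23]$ to $[24]$. The relation $E_{14}[x_1,x_4]E_{23}=0$ reads $X_{14,13}X_{13,23}=X_{14,24}X_{24,23}$, so the resulting square commutes. Thus $L_8$ is the $\Psi$-module
$$M:\qquad\begin{array}{ccccccc}[1]&-&[2]&-&[13]&-&[23]\\ &&&&|&&|\\ &&&&[14]&-&[24]\end{array}\qquad\text{with}\quad[24]-[134]-[234].$$
We call $[1],[2],[13],[23]$ its *lower half* and $[14],[24],[134],[234]$ its *upper half*.

*Step 2: $M$ occurs at least twice in $L_{48}$.* By (K3), the $Q$-isotypic part $\mathcal J_Q$ of $\mathcal J$ over $\Psi'$ is spanned by the vertices whose $W'$-part has $a$-value $3$.

Mutually inverse matrices with entries in $\mathbb N$ are permutation matrices. So the edges of $Q$ act on $\mathcal J_Q$ by permutation matrices, and so do the maps (R2) for $s_3,s_4$ on $\mathcal J$.

Let $\mathcal J_M\subseteq\mathcal J_Q$ be the $M$-isotypic part over $\Psi$, and let $\Sigma$ be the set of vertices that appear in its elements. By the previous paragraph, $\Sigma$ is closed under transversal edges and is a covering of the graph $M$. Since the square commutes, $\Sigma$ is a disjoint union of copies of $M$. Hence it spans $\mathcal J_M$.

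Both $\mathcal J_M$ and its orthogonal complement are right ideals spanned by vertices, and $\mathcal J_M$ contains the block of $L_8$. If $d\in\Gamma$ is the Duflo involution, then $t_dL_8\neq0$, and therefore $t_d\in\mathcal J_M$. The two-dimensional space $t_dL_{48}$ thus lies in the $M$-isotypic part of $L_{48}$, and it has a single label. So this part is $M\otimes U$ with $\dim U\ge2$.

*Step 3: The compressions to $M\otimes U$.* By (K3), $\mathcal J_Q$ is a subquotient module for $W'$. The relation $[c_1,c_3]=0$ at $[2]$ shows that its two inclusion edges $[1]\to[13]$ and $[2]\to[23]$ are given by the same operator $\omega$ on the multiplicity space of $Q$. The braid relation for $c_2,c_3$ at $[1]$ gives $\omega^2=1$. The entries of $\omega$ lie in $\mathbb N$, so $\omega$ permutes the copies of $Q$.

For $W'$, the edge $[24]\to[23]$ of $M$ is an inclusion edge $[2]\to[23]$. Hence $\omega$ interchanges the two halves of every copy of $M$. In the compression to $\mathcal J_M$, the edges $[1]\to[134]$ and $[2]\to[234]$ are therefore the identity, while
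$$[1]\to[13],\qquad[2]\to[23],\qquad[14]\to[134],\qquad[24]\to[234]$$
vanish. As $L_{48}$ is a summand of $\mathcal J$, the same holds on $M\otimes U$.

Four inclusion edges remain. Let $p_1,\dots,p_4\in\operatorname{End}U$ be the compressions of
$$[1]\to[14],\qquad[2]\to[24],\qquad[13]\to[134],\qquad[23]\to[234].$$
Consider the blocks $E_{14}[x_1,x_4]E_2$, $E_{24}[x_2,x_4]E_{13}$ and $E_{134}[x_1,x_4]E_{23}$. They vanish, and every product in them has a transversal factor. This gives
$$p_1+1=p_2,\qquad p_2=p_3,\qquad p_3=p_4+1.$$
Put $B=p_1$. Let $Y\in\operatorname{End}M$ send $[I]$ to $[I\cup\{4\}]$ on the lower half and kill the upper half. Then the compression of $x_s$ is
$$x_s^0\otimes1+\delta_{s4}\,Y\otimes B$$
for certain $x_s^0\in\operatorname{End}M$.

*Step 4: The twist.* Let $h_0\in\operatorname{End}U$ be nilpotent of rank one, and put $\beta=\operatorname{tr}(h_0B)$, so that $h_0Bh_0=\beta h_0$. Define
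$$h=(1+\beta Y)\otimes h_0$$
on $M\otimes U$, and $h=0$ on the other isotypic parts. Then $h^2=0$ and $he_sL_{48}\subseteq e_sL_{48}$. We verify (T).

Since $Y^2=0$ and $[e_s,Y]=\delta_{s4}Y$, both $[e_s,h]$ and $hx_sh$ equal $\delta_{s4}\,\beta Y\otimes h_0$.

The second condition is trivial for commuting $s,t$. For the pairs $(1,2)$ and $(2,3)$, $\zeta_{st}$ commutes with $Y$. By 1.2 the compression of $[x_s,x_t]$ then has the form $A\otimes1$. So both sides vanish.

For the pair $(3,4)$, the operator $x_3^0$ is
$$[1]\mapsto[134],\quad[2]\mapsto[13]+[234],\quad[14]\mapsto[13],\quad[24]\mapsto[23]+[134].$$
It follows that $[x_3^0,Y]$ and $[\zeta_{34},Y]$ both equal
$$D:\quad[1]\mapsto[13],\quad[2]\mapsto[23],\quad[14]\mapsto-[134],\quad[24]\mapsto-[234].$$
By 1.2 the compression of $[x_3,x_4]$ has the form $A\otimes1+D\otimes B$. As $YD+DY=0$ and $YDY=0$, we get
$$h[x_3,x_4]h=\beta D\otimes h_0=[\zeta_{34},h].$$

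*Step 5.* By 4.2, $L_{48}^h$ is a $W$-graph affording the irreducible representation of degree $48$. Different $h_0$ give non-isomorphic modules. Indeed, for an isomorphism $g:L_{48}^h\to L_{48}^{h'}$ the map $(1+zh')g(1-zh)$ is a constant scalar, which forces $h=h'$.

The standard module $L_{48}$ is balanced [H1, §4.3]. An isomorphism between two balanced irreducible representations is a scalar multiple of a matrix that is invertible over the valuation ring at $v=0$ [H1, §2.2]. The isomorphism $1+zh$ has determinant $1$ and a pole at $v=0$, so it is not of this form. Hence $L_{48}^h$ is not balanced. ∎

## 7 Proof of Theorem A

Suppose that every component of $W$ has type $A_n$, $B_n$ with $n\le5$, or $I_2(m)$. By 3.3, 3.5 and 2.5 all characters are rigid. By 2.2 the decomposition conjecture holds and $\ker q$ is nilpotent, which gives Gyoja's conjecture.

If there is in addition exactly one component of type $H_3$, then Gyoja's conjecture holds by 2.5.a and 5.2.a. The decomposition conjecture fails by 5.2.b.

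In all other cases $W$ has a parabolic subgroup $W_K$ of type $D_4$, $F_4$, $B_6$, $H_4$ or $H_3\times H_3$. By 4.4, 5.2.c and Theorem B, its $W$-graph algebra has infinitely many finite-dimensional simple modules, over every splitting field of characteristic zero.

Howlett–Yin induction ([HY]; see [H4] for arbitrary modules) embeds each of these into the restriction of a finite-dimensional module for $W$. Each is therefore a composition factor of the restriction of a finite-dimensional simple module for $W$, so $W$ has infinitely many of those as well. This contradicts Gyoja's conjecture. It also contradicts (Z1)–(Z4), which allow at most $|\operatorname{Irr}W|$ simple modules. ∎
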